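# Sharp conditions for discrete Riemannian Voronoi diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** The discrete Riemannian Delaunay complex of a point set is obtained by coloring each vertex of a fine triangulation, the canvas, with a nearest site. We determine how fine the canvas must be for this complex to equal the Riemannian Delaunay complex. For a $\delta$-power protected $\varepsilon$-sample of an $n$-manifold with local metric distortion $\xi$, it suffices that the canvas size $e$ satisfy
$$\sqrt{2n(n-1)}\,\varepsilon e+(n-1)e^2+10n\,\xi\varepsilon^2<\delta^2 .$$
No separation of the sites is assumed. The constant $\sqrt{2n(n-1)}$ is optimal in every dimension. For $n\ge3$ the distortion term is necessary up to an absolute constant. On smooth surfaces with injectivity radius larger than $3\varepsilon$, no bound on distortion or curvature is needed. The same bound on the distortion also makes the straight and the curved Delaunay complexes triangulations.

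## 1 Introduction

A Riemannian metric is a convenient way of prescribing the size and stretch of the elements of an anisotropic mesh [12]. The natural candidate for such a mesh is the nerve of the Riemannian Voronoi diagram. On surfaces, this nerve is a triangulation once the sites are generic and dense enough [10]. In higher dimensions density does not suffice [5], and the positive results rely on a quantitative form of genericity called protection [2, 4].

Exact Riemannian Voronoi diagrams are hard to compute. Boissonnat, Rouxel-Labbé and Wintraecken [1] therefore proposed to read the Delaunay complex from a colored background triangulation. A planar Euclidean relative of this construction was analyzed by Cao, Edelsbrunner and Tan [7]. The main theorem of [1] states that the discrete and exact complexes agree for a $\delta$-power protected $(\varepsilon,\mu)$-net under two conditions. (Numbers and constants from [1] refer to its arXiv version.) The first bounds the canvas edges, in the Euclidean case by $\min\{\mu/16,\delta^2/64\varepsilon\}$. The second bounds the distortion, by a quantity of order $(\mu/\varepsilon)^2(\delta/\varepsilon)^{2n-2}$ for fixed $n$.

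In this paper we replace both conditions by sharp ones.

- The admissible distortion is of order $(\delta/\varepsilon)^2/n$. The exponent no longer grows with the dimension, and $\mu$ disappears. If the sectional curvatures satisfy $|K|\le\Lambda$, the condition is $\delta^2\gtrsim n\Lambda\varepsilon^4$. For $n\geq3$, both forms are optimal up to an absolute constant.
- In the absence of distortion, the admissible canvas size is $(1+o(1))\,\delta^2/(\sqrt{2n(n-1)}\,\varepsilon)$ as $\delta/\varepsilon\to0$. This exceeds $\delta^2/64\varepsilon$ by a factor of 32 in the plane and more than 18 in space. It also shows that the dimension-free bound of [1] fails in high dimensions when protection is required of the $n$-simplices, as is usual. If the simplices of all dimensions are protected, we prove a dimension-free bound with a better constant.
- On surfaces, only the injectivity radius needs to be controlled.

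The proofs in [1, 2] follow each circumcenter as the metric is perturbed, and so depend on the thickness of the simplices. We do not locate circumcenters. We use a fixed point theorem to find a Delaunay simplex over a given point, and then compare second moments. This is an approximate form of Rajan's variational characterization of Euclidean Delaunay simplices [13]. A loss linear in $n$ already appears in Euclidean space, in the inheritance of protection by faces [6] and in its application to witness complexes [3]. Our curved counterexample adapts the configuration of [5].

## 2 Riemannian geometry

Let $M$ be a connected $n$-manifold without boundary, $n\ge2$, with a complete continuous Riemannian metric $g$ and geodesic distance $d$. The basic example is $\mathbb R^n$ with a Lipschitz metric field. We write $B(x,R)$ for the open geodesic ball.

### 2.1 Distortion

Fix $\varepsilon>0$. We say that $g$ has *distortion at most $\xi$* if for every $o\in M$ there is a map $x\mapsto\hat x$ from $B(o,5\varepsilon)$ to $\mathbb R^n$, the *chart at $o$*, with $\hat o=0$ and
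$$(1-\xi)\,d(x,x')^2\le|\hat x-\hat x'|^2\le(1+\xi)\,d(x,x')^2. \tag{1}$$
For $M=\mathbb R^n$ one may take $\hat x=g(o)^{1/2}(x-o)$. If $\psi_0$ bounds the distortion between $g$ and $g(o)$ on these balls in the sense of [1], then (1) holds with $\xi=\psi_0^2-1$.

### 2.2 Geodesy

For smooth metrics, normal coordinates give a distortion that is quadratic in $\varepsilon$.

**Lemma 2.1.** *Suppose that $g$ is smooth, $|K|\le\Lambda$, $\operatorname{inj}M>10\varepsilon$ and $\Lambda\varepsilon^2\le1/200$. Then the charts $\exp_o^{-1}$ satisfy (1) with $\xi=10\Lambda\varepsilon^2$.*

*Proof.* Put $t=5\varepsilon\sqrt\Lambda$, so that $t^2\le1/8$. Balls of radius less than $\min\{\operatorname{inj}M/2,\pi/(2\sqrt\Lambda)\}$ are convex [8, Theorem IX.6.1]. Thus $B(o,5\varepsilon)$ and its image are both convex, and Rauch's comparison theorem gives
$$\frac{t}{\sinh t}\,d(x,x')\le|\hat x-\hat x'|\le\frac t{\sin t}\,d(x,x').$$
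The squares of both factors are within $0.4t^2$ of $1$. ∎

### 2.3 Power protected samples

Let $\mathcal P\subset M$ be a locally finite set of *sites*. Write $\rho(x)=d(x,\mathcal P)$, let $N(x)$ be the set of sites nearest to $x$, and put
$$h_p(x)=d(x,p)^2-\rho(x)^2\ge0 .$$
The set $\mathcal P$ is an *$\varepsilon$-sample* if $\rho\le\varepsilon$. It is an *$(\varepsilon,\mu)$-net* if, in addition, distinct sites are at least $\mu$ apart.

A *Voronoi vertex* is a point $c$ with $|N(c)|\ge n+1$. We say that $\mathcal P$ is *$\delta$-power protected* [6] if every Voronoi vertex $c$ satisfies
$$|N(c)|=n+1\qquad\text{and}\qquad h_q(c)\ge\delta^2\quad\text{for all }q\notin N(c).$$
As in [1], we assume throughout that $0<\delta\le\varepsilon$.

## 3 Exact and discrete Riemannian structures

The *Voronoi cell* of $p$ is $V(p)=\{x: p\in N(x)\}$. The *Riemannian Delaunay complex* $\mathrm{Del}(\mathcal P)$ consists of the nonempty subsets of the sets $N(x)$. A point of its carrier $|\mathrm{Del}(\mathcal P)|$ is a probability vector $\alpha$ on $\mathcal P$ whose support is a Delaunay simplex. The *straight realization*, defined when $M=\mathbb R^n$, sends $\alpha$ to $\sum\alpha_pp$. The *curved realization* sends $\alpha$ to the minimizer of $\sum\alpha_p\,d(\cdot,p)^2$.

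A *canvas* $\mathcal C$ is a locally finite triangulation of $M$. Its *size* $e$ is the supremum of the $d$-diameters of its simplices. For a straight simplex $S\subset\mathbb R^n$, this diameter is at most the largest $g(x)$-length of an edge of $S$ over $x\in S$. In particular, $e$ is the longest edge length in the Euclidean case, and anisotropic canvases are allowed.

Each canvas vertex $v$ is given a *color* in $N(v)$, with ties broken arbitrarily. A canvas simplex *witnesses* a set of sites if each of them is the color of one of its vertices. The witnessed sets form the *discrete Riemannian Delaunay complex* $\mathrm{Del}^{\mathrm d}(\mathcal P)$ of [1].

## 4 Equivalence of the discrete and exact complexes

We can now state our main result.

**Theorem 4.1.** *Let $\mathcal P$ be a $\delta$-power protected $\varepsilon$-sample of $M$, and let $g$ have distortion at most $\xi$. If the canvas size satisfies*
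$$\sqrt{2n(n-1)}\,\varepsilon e+(n-1)e^2+10n\,\xi\varepsilon^2<\delta^2, \tag{2}$$
*then $\mathrm{Del}^{\mathrm d}(\mathcal P)=\mathrm{Del}(\mathcal P)$.*

For instance, (2) holds if $e\le\delta^2/(2n\varepsilon)$ and $\xi\le\delta^2/(40n\varepsilon^2)$. If $g$ is smooth, $|K|\le\Lambda$ and $\operatorname{inj}M>10\varepsilon$, then by Lemma 2.1 the distortion term may be replaced by $100n\Lambda\varepsilon^4$.

On surfaces that term is not needed. Let $\bar\delta=\sqrt{\varepsilon^2+\delta^2}-\varepsilon$. For $n=2$ and $\xi=0$, condition (2) reads $e<\bar\delta$.

**Theorem 4.2.** *Let $M$ be a smooth Riemannian surface with $\operatorname{inj}M>3\varepsilon$, and let $\mathcal P$ be a $\delta$-power protected $\varepsilon$-sample. Suppose that $e<\bar\delta/2$, or that $\mathcal P$ is an $(\varepsilon,\mu)$-net and $e<\min\{\bar\delta,\mu/4\}$. Then $\mathrm{Del}^{\mathrm d}(\mathcal P)=\mathrm{Del}(\mathcal P)$.*

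These conditions are sharp, even for well separated sites.

**Theorem 4.3.**

1. *Let $n\ge2$ and $0<\theta<1/12$, and put $\varepsilon=1+\theta$. For every sufficiently small $\delta$, Euclidean $n$-space has a periodic $\delta$-power protected $(\varepsilon,1/3)$-net and a straight canvas such that*
$$\sqrt{2n(n-1)}\,\varepsilon e\le(1+\theta)^2\delta^2\qquad\text{and}\qquad\mathrm{Del}^{\mathrm d}(\mathcal P)\ne\mathrm{Del}(\mathcal P).$$

2. *There is an absolute constant $c_0>0$ with the following property. Let $n\ge3$ and $\varepsilon=5$. For every sufficiently small $\delta$ there is a smooth periodic metric on $\mathbb R^n$, with $\operatorname{inj}>10\varepsilon$, $|K|\le\Lambda$ and distortion at most $\xi$ in affine charts, where*
$$\delta^2\ge c_0\,n\max\{\xi\varepsilon^2,\Lambda\varepsilon^4\},$$
*such that for every $\ell>0$, some $\delta$-power protected $(\varepsilon,1/2)$-net and some canvas with $e\le\ell$ have $\mathrm{Del}^{\mathrm d}(\mathcal P)\ne\mathrm{Del}(\mathcal P)$. There is also such a net for which neither realization is injective.*

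3. *For all $0<\delta\le\varepsilon$ there is a $\delta$-power protected $(\varepsilon,1.9\varepsilon)$-net of the Euclidean plane such that, for every $\ell>\bar\delta$, some canvas with $e\le\ell$ has $\mathrm{Del}^{\mathrm d}(\mathcal P)\ne\mathrm{Del}(\mathcal P)$.*

Since $\sqrt{2n(n-1)}>64$ for $n\ge46$, part 1 shows that [1, Theorem 6.1] fails in these dimensions, with protection defined as in Section 2.3. The reason is that a Voronoi face can be a regular simplex of high dimension. The centers of its facets are then much closer to each other than any vertex is to the opposite facet.

For $n\ge3$, the optimality of the canvas bound is asymptotic as $\delta/\varepsilon\to0$. We do not determine the best constant in place of $10$ in (2).

Theorems 4.1 and 4.2 are proved in Sections 5 and 6, and Theorem 4.3 in Appendix B.

## 5 Equality of the complexes in any dimension

In this section $\mathcal P$ is a $\delta$-power protected $\varepsilon$-sample, $\xi\le1/20$ and $e\le\varepsilon/2$. Both inequalities follow from (2).

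Fix a chart on $U=B(o,5\varepsilon)$. We have $\sqrt{1-\xi}>0.974$ and $\psi:=\sqrt{1+\xi}<1.025$. By invariance of domain, the image of $B(o,4.5\varepsilon)$ is open. Its boundary lies in the image of the geodesic sphere of radius $4.5\varepsilon$, hence outside the Euclidean ball $\{|y|\le4\varepsilon\}$. The chart therefore has a continuous inverse on that ball. We shall also use the following fact.

> **(L)** If $\tau\subset U$ is a Delaunay simplex and $\operatorname{conv}\hat\tau$ contains a point of norm less than $1.6\varepsilon$, then $V(p)\subset U$ for all $p\in\tau$.

Indeed, $|\hat p|<(1.6+2\psi)\varepsilon$, so $d(o,p)<3.75\varepsilon$.

### 5.1 Covering by simplices

We first show that both complexes cover the central part of the chart.

**Lemma 5.1.**

*(a) If $|y|<2.1\varepsilon$, there is a Voronoi vertex $c\in B(o,3.24\varepsilon)$ such that, for $\tau=N(c)$, the set $\hat\tau$ is affinely independent and $y\in\operatorname{conv}\hat\tau$.*

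*(b) If $|y|<1.6\varepsilon$, there is $\tau\in\mathrm{Del}^{\mathrm d}(\mathcal P)$ with $n+1$ vertices, all in $U$, such that $y\in\operatorname{conv}\hat\tau$.*

*Proof.* Let $Q$ be the closed Euclidean ball centered at $y$, of radius $\psi\varepsilon$ in case (a) and $\psi(\varepsilon+e)$ in case (b). Its points have norm less than $3.15\varepsilon$. They are therefore of the form $\hat z$ with $d(o,z)<3.24\varepsilon$, and all the sites used below lie in $U$.

(a) Consider on $Q$ the set-valued map
$$\hat z\longmapsto y+\hat z-\operatorname{conv}\{\hat p:p\in N(z)\}.$$
It has a closed graph, and its values are nonempty convex subsets of $Q$. Kakutani's fixed point theorem gives $z$ with $y\in\operatorname{conv}\{\hat p:p\in N(z)\}$.

Suppose that $y$ lies in none of the finitely many proper affine subspaces spanned by images of sites. Then the image of $N(z)$ spans $\mathbb R^n$ affinely. So $z$ is a Voronoi vertex, and its $n+1$ nearest sites have affinely independent images. Such $y$ are dense, and a finite union of simplices is closed. This proves (a).

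(b) Send each canvas vertex to the image of its color, and interpolate linearly on canvas simplices. The resulting continuous map $f$ satisfies $|f(z)-\hat z|\le\psi(\varepsilon+e)$ for $\hat z\in Q$. Brouwer's theorem, applied to $\hat z\mapsto y+\hat z-f(z)$, gives $z$ with $f(z)=y$. For $y$ outside the subspaces above, a canvas simplex containing $z$ must have $n+1$ colors. We conclude by density again. ∎

### 5.2 Second moments

A *weight* is a probability vector $\alpha$ on $\mathcal P\cap U$. Its *barycenter* is $y=\sum\alpha_p\hat p$. We put
$$m(\alpha)=\sum_p\alpha_p|\hat p-y|^2,\qquad h_\alpha=\sum_p\alpha_ph_p .$$
For every $x\in U$,
$$\sum_p\alpha_p|\hat x-\hat p|^2=|\hat x-y|^2+m(\alpha). \tag{3}$$

**Lemma 5.2.** *Let $\alpha$ and $\beta$ be weights with the same barycenter.*

*(a) If $x\in U$ and $\operatorname{supp}\beta\subseteq N(x)$, then*
$$m(\alpha)-m(\beta)\ge(1-\xi)h_\alpha(x)-2\xi\varepsilon^2 .$$

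*(b) Let $k=|\operatorname{supp}\alpha|$. Suppose that there are points $v_p\in V(p)\cap U$, for $p\in\operatorname{supp}\alpha$, with pairwise distances at most $\ell$. Put $r=\psi\ell\sqrt{(k-1)/(2k)}$. Then*
$$m(\alpha)-m(\beta)\le2r\min\big\{\sqrt{m(\alpha)},\ r+\psi\varepsilon\big\}+2\xi\varepsilon^2 .$$

*Proof.* (a) By (3) and (1), the difference is at least $(1-\xi)(h_\alpha(x)+\rho(x)^2)-(1+\xi)\rho(x)^2$.

(b) Let $y$ be the common barycenter, let $\bar v=\sum\alpha_p\hat v_p$, and put
$$C=\sum_p\alpha_p\langle\hat v_p-y,\hat p-y\rangle=\sum_p\alpha_p\langle\hat v_p-\bar v,\hat p-y\rangle=\sum_p\alpha_p\langle\hat v_p-\bar v,\hat p-\bar v\rangle .$$
Expanding the squares around $y$ gives
$$m(\alpha)-m(\beta)-2C=\sum_{p,q}\alpha_p\beta_q\big(|\hat v_p-\hat p|^2-|\hat v_p-\hat q|^2\big).$$
Each bracket is at most $(1+\xi)\rho(v_p)^2-(1-\xi)\rho(v_p)^2\le2\xi\varepsilon^2$. It remains to bound $C$. We have
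$$\sum_p\alpha_p|\hat v_p-\bar v|^2=\frac12\sum_{p,q}\alpha_p\alpha_q|\hat v_p-\hat v_q|^2\le\frac{\psi^2\ell^2}2\Big(1-\sum_p\alpha_p^2\Big)\le r^2 .$$
The Cauchy–Schwarz inequality, applied to the second expression for $C$, gives $C\le r\sqrt{m(\alpha)}$. In the third expression, write $\hat p-\bar v=(\hat v_p-\bar v)+(\hat p-\hat v_p)$. Since $|\hat p-\hat v_p|\le\psi\varepsilon$, we get $C\le r^2+r\psi\varepsilon$. ∎

**Lemma 5.3.** *Assume $10n\xi\varepsilon^2<\delta^2$. Let $x,c\in U$, where $c$ is a Voronoi vertex. Let $\alpha$ and $\beta$ be weights with the same barycenter, supported in $N(x)$ and $N(c)$ respectively. Then every site $p$ with $\alpha_p\ge1/(n+1)$ belongs to $N(c)$.*

*Proof.* Apply Lemma 5.2(a) at $c$, and Lemma 5.2(b) with all $v_p=x$ and $\ell=0$. This gives $(1-\xi)h_\alpha(c)\le4\xi\varepsilon^2$. If $p\notin N(c)$, then $h_\alpha(c)\ge\delta^2/(n+1)$. Hence $\delta^2\le(4n+5)\xi\varepsilon^2$, contrary to the assumption. ∎

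Let $\alpha\ne\beta$ be weights with the same barycenter. The positive and negative parts of $\alpha-\beta$ have the same mass, which is at most $1$. Dividing them by this mass gives the *reduced pair* $\alpha',\beta'$. These weights again have a common barycenter. Their supports are disjoint, and are contained in those of $\alpha$ and $\beta$ respectively.

### 5.3 Witnessed simplices are Delaunay

Assume (2), and write $E_k=\sqrt{2k(k-1)}\,\varepsilon e+(k-1)e^2$. Since $E_n<\delta^2\le\varepsilon^2$ and $6n+8\le10n$, we have
$$(1-\xi)\delta^2>(1+\xi)E_n+6(n+1)\xi\varepsilon^2. \tag{4}$$
We also have
$$E_{n+1}\le2E_n,\qquad 2ne^2\le E_n. \tag{5}$$
The first inequality holds term by term. The second follows from $e<\varepsilon/\sqrt{2n(n-1)}$ and $n+1\le2n(n-1)$.

Suppose that $\sigma$ is a minimal element of $\mathrm{Del}^{\mathrm d}(\mathcal P)\setminus\mathrm{Del}(\mathcal P)$, and let $k=|\sigma|\le n+1$. In a witness of $\sigma$, choose a vertex $v_p$ of each color $p\in\sigma$, and take the chart at one of these vertices. The uniform weight $\alpha$ on $\sigma$ has a barycenter of norm at most $\psi(\varepsilon+e)<1.6\varepsilon$. Lemma 5.1(a) gives a Voronoi vertex $c$ and a weight $\beta$ on $N(c)$ with the same barycenter.

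Let $j=|\sigma\setminus N(c)|\ge1$. By protection, $h_\alpha(c)\ge j\delta^2/k$. Combining the two parts of Lemma 5.2 with $\ell=e$, and multiplying by $k$, we find
$$(1-\xi)\,j\,\delta^2\le(1+\xi)E_k+4k\xi\varepsilon^2 .$$
This contradicts (4) if $k\le n$. By (5), it also contradicts (4) if $k=n+1$ and $j\ge2$.

In the remaining case, $k=n+1$ and $N(c)=(\sigma\setminus\{p\})\cup\{w\}$ for some $p\in\sigma$ and $w\notin\sigma$. The reduced pair satisfies $\alpha'_p\ge1/(n+1)$. Since $p\notin N(c)$ and $V(p)\subset U$, Lemma 5.3 shows that $\operatorname{supp}\alpha'$ is not a Delaunay simplex. By minimality it equals $\sigma$. So $\beta'$ is concentrated at $w$, and $m(\beta')=0$.

Lemma 5.2(b), with $r^2=(1+\xi)ne^2/(2n+2)$, now gives
$$m(\alpha')\le2r\sqrt{m(\alpha')}+2\xi\varepsilon^2\le\tfrac12m(\alpha')+2r^2+2\xi\varepsilon^2 .$$
Together with Lemma 5.2(a) at $c$, this yields
$$(1-\xi)\delta^2\le(n+1)\big(m(\alpha')+2\xi\varepsilon^2\big)\le(1+\xi)\,2ne^2+6(n+1)\xi\varepsilon^2 ,$$
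which contradicts (4) and (5). Hence $\mathrm{Del}^{\mathrm d}(\mathcal P)\subseteq\mathrm{Del}(\mathcal P)$.

### 5.4 Delaunay simplices are witnessed

Let $\sigma\subseteq N(o)$ be a Delaunay simplex, and take the chart at $o$. The uniform weight on $\sigma$ has a barycenter $y$ with $|y|\le\psi\varepsilon$. Lemma 5.1(b) gives a witnessed simplex $\tau$ with $n+1$ vertices and $y\in\operatorname{conv}\hat\tau$. By Section 5.3, $\tau=N(c)$ for a Voronoi vertex $c$, and $c\in U$ by (L). Since $|\sigma|\le n+1$, Lemma 5.3 gives $\sigma\subseteq\tau$. So $\sigma$ is witnessed, and Theorem 4.1 is proved. ∎

## 6 Equality of the complexes on surfaces

We now assume the hypotheses of Theorem 4.2. Put $u_q=d(\cdot,q)-\rho$. At a Voronoi vertex $c$, every $q\notin N(c)$ satisfies
$$u_q(c)\ge\sqrt{\rho(c)^2+\delta^2}-\rho(c)\ge\bar\delta .$$

### 6.1 Radial decomposition

We start from the standard fact that Voronoi cells are star-shaped. Let $c\in V(p)$, and let $z\ne c$ lie on the minimizing geodesic $[p,c]$. Then
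$$u_q(z)\ge u_q(c)\quad\text{for all }q,\qquad N(z)=\{p\}. \tag{6}$$
Indeed, the triangle inequality gives $d(z,q)-d(z,p)\ge d(c,q)-d(c,p)\ge0$. If $q\in N(z)$, the path from $c$ through $z$ to $q$ is a minimizing geodesic. It has the same length and initial segment as $[c,p]$, so $q=p$.

For $x\notin\mathcal P$ there is a unique point $x^*$ such that
$$|N(x^*)|\ge2,\qquad\rho(x^*)=\rho(x)+d(x,x^*).$$
By (6), it is $x$ itself if $|N(x)|\ge2$. If $N(x)=\{p\}$, it is the first point with several nearest sites on the geodesic ray from $p$ through $x$. That point exists because the ray is minimizing beyond length $\varepsilon$. The two defining conditions are closed and $d(x,x^*)\le\varepsilon$, so $x\mapsto x^*$ is continuous. Note that $N(x)\subseteq N(x^*)$.

The sets $T_\tau=\{x\notin\mathcal P:N(x^*)=\tau\}$, where $\tau$ ranges over the Delaunay edges and triangles, partition $M\setminus\mathcal P$. They have the following properties.

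- **(T1)** For a triangle $\tau$, the set $T_\tau$ is closed in $M\setminus\mathcal P$. For $q\notin\tau$, we have $u_q\ge\bar\delta$ on its closure in $M$.
- **(T2)** For an edge $\omega$, the set $T_\omega$ is open. Its boundary in $M\setminus\mathcal P$ is covered by the sets $T_\tau$ of the triangles $\tau\supset\omega$.

Both follow from (6) and the inclusion $N(z^*)\subseteq N(x^*)$ for $z$ near $x$.

Every site $p$ belongs to a Delaunay edge, since $p\in N(x^*)$ for $x\neq p$ near $p$. Every Delaunay edge $\omega=\{p,q\}$ belongs to a triangle. Otherwise $T_\omega$ would be nonempty, open and closed in the connected set $M\setminus\mathcal P$, and so equal to it. But the geodesic from $q$ to $p$ remains minimizing for a further length $\varepsilon$. For $x$ on it just beyond $p$, we therefore have $q\notin N(x^*)$.

In particular, every site lies in the closure of $T_\tau$ for some triangle $\tau$.

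### 6.2 The cells met by a canvas triangle

**Lemma 6.1.** *For every canvas triangle $X$, the set $N(X)=\bigcup_{x\in X}N(x)$ is a Delaunay simplex.*

*Proof.* Suppose first that $e<\bar\delta/2$. For $q\in N(X)$, the 2-Lipschitz function $u_q$ is less than $\bar\delta$ on $X$. If $X$ meets the closure of $T_\tau$ for a triangle $\tau$, then $N(X)\subseteq\tau$ by (T1). Otherwise the connected set $X$ lies in a single $T_\omega$, and $N(X)\subseteq\omega$.

Now suppose that $e<\min\{\bar\delta,\mu/4\}$ and $|N(X)|\ge2$. Choose $v_q\in X\cap V(q)$ for each $q\in N(X)$. Then
$$\rho(v_r)\le\rho(v_q)\quad\Longrightarrow\quad u_r\le e\ \text{ on }[v_q,v_r]. \tag{7}$$
This holds because, for $z$ on this geodesic, $d(z,r)\le d(z,v_r)+\rho(v_r)$ and $\rho(z)\ge\rho(v_q)-d(z,v_q)$.

Let $x=v_p$ maximize $\rho$ among the chosen points. For $q\ne p$ in $N(X)$ we have $\mu\le d(p,q)\le2\rho(x)+e$, so $\rho(x)>3e/2$. Hence $D=B(x,\rho(x))$ is an open disk that contains no site and contains all the geodesics $[v_q,v_r]$.

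If $N(x^*)$ is a triangle, it contains $N(X)$ by (7) and (T1). So assume that $\omega=N(x^*)$ is an edge that does not contain $N(X)$. Choose $q\in N(X)\setminus\omega$ with $\rho(v_q)$ maximal. Then $v_q\notin T_\omega$. By (T2), every path in $D$ from $x$ to $v_q$ meets one of the sets $T_\tau\cap D$, for a triangle $\tau\supset\omega$. These sets are finite in number, disjoint, and closed in $D$.

A single one of them, say $T_\tau\cap D$, must meet all such paths. This is the Phragmén–Brouwer property of the disk: for disjoint closed sets $F_1,F_2\subset D$, the Mayer–Vietoris sequence and $H_1(D)=0$ show that $H_0(D\setminus(F_1\cup F_2))$ injects into $H_0(D\setminus F_1)\oplus H_0(D\setminus F_2)$.

For any $r\in N(X)\setminus\omega$, (7) gives $u_r<\bar\delta$ along the path $[x,v_r]\cup[v_r,v_q]$. This path meets $T_\tau$, so $r\in\tau$ by (T1). Thus $N(X)\subseteq\tau$. ∎

Consequently $\mathrm{Del}^{\mathrm d}(\mathcal P)\subseteq\mathrm{Del}(\mathcal P)$, and the coloring defines a simplicial map $\kappa:M\to|\mathrm{Del}(\mathcal P)|$.

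### 6.3 Delaunay triangles are witnessed

Let $\tau=\{p,q,r\}=N(c)$. We first check that $c$ is the only common point of the three cells. They lie in the normal disk $B(c,3\varepsilon)$, which the rays from $c$ through $p,q,r$ divide into three sectors. A point $z\ne c$ on the ray through $q$ satisfies
$$d(z,q)=|d(c,z)-\rho(c)|<d(z,p).$$
So $V(p)\setminus\{c\}$ avoids the ray through $q$, and likewise the ray through $r$. This set is connected by (6), so it misses the closed sector opposite to $p$. The same holds for $q$ and $r$, and the three closed sectors cover the disk. This proves the claim.

Let $W$ be the closed geodesic disk of radius $2\varepsilon$ around $p$. Choose $0<\theta<\varepsilon$ so small that, on each of the finitely many canvas triangles $X$ meeting $W$, we have $u_w\ge\theta$ for all sites $w\notin N(X)$. For $x\in W$, let $\nu(x)$ be the probability vector proportional to $(\max\{0,\theta-u_w(x)\})_{w\in\mathcal P}$.

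Both $\nu$ and $\kappa$ map $X\cap W$ into the simplex $N(X)$, so they are linearly homotopic in $|\mathrm{Del}(\mathcal P)|$. Their $p$-coordinates vanish on $\partial W$. After collapsing the complement of the open triangle $\tau$ to a point, they induce homotopic maps between the 2-spheres $W/\partial W$ and $\tau/\partial\tau$.

If $\nu(x)$ is the center of $\tau$, then $u_p(x)=u_q(x)=u_r(x)=0$, so $x=c$. Moreover, $\nu$ is injective near $c$. Indeed, the largest entry before normalization is $\theta$, so near $c$ the vector $\nu(x)$ determines $d(x,q)-d(x,p)$ and $d(x,r)-d(x,p)$. These two functions are local coordinates, because the gradients of the three distances at $c$ are distinct unit vectors and hence affinely independent.

Thus $\nu$ has degree $\pm1$, and so does $\kappa$. The center of $\tau$ is therefore in the image of $\kappa$, which means that $\tau$ is witnessed. Every Delaunay simplex lies in a triangle, so Theorem 4.2 follows. ∎

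## 7 Extensions of the main result

**Embeddability.** The distortion term of (2) is also enough to make the Delaunay complex a triangulation. The proof is in Appendix A.

**Theorem 7.1.** *Let $\mathcal P$ be a $\delta$-power protected $\varepsilon$-sample.*

*(a) If $M=\mathbb R^n$, the charts in (1) are affine, and $10n\xi\varepsilon^2<\delta^2$, then the straight realization is a homeomorphism onto $M$.*

*(b) If $g$ is smooth, $|K|\le\Lambda$, $\operatorname{inj}M>10\varepsilon$ and $100n\Lambda\varepsilon^4<\delta^2$, then the curved realization is a homeomorphism onto $M$.*

By Theorem 4.3, both thresholds are optimal up to an absolute constant for $n\ge3$. In comparison, the straightening argument of [1] requires a distortion of order $(\delta/\varepsilon)^4$. The criterion of [9] for curved simplices requires $\sqrt\Lambda\,\varepsilon$ to be small compared with their thickness. With the thickness of order $(\delta/\varepsilon)^2$ that protection provides, this again gives a fourth power. That criterion also yields smooth nondegeneracy of the simplices, which we do not address.

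**Approximate geodesic computations.** Suppose that the color $p$ of each canvas vertex $v$ only satisfies $d(v,p)\le(1+\zeta)\rho(v)$. Then Theorem 4.1 holds with $\xi$ replaced by $\xi'=(1+\xi)(1+\zeta)^2-1$. Indeed, the estimates of Section 5 use the colors only through $|\hat v-\hat p|^2\le(1+\xi')\rho(v)^2$. The sites involved remain in $U$, because $(1+\zeta)\varepsilon+e<1.54\varepsilon$.

**Protection of all faces.** The dependence on $n$ disappears under a stronger form of protection.

**Theorem 7.2.** *Let $\mathcal P$ be a $\delta$-power protected $\varepsilon$-sample, and let $g$ have distortion at most $\xi$. Suppose also that for every Delaunay simplex $\omega$ there is a point $x$ with $N(x)=\omega$ and $h_q(x)\ge\delta^2$ for all $q\notin\omega$. If $2\varepsilon e+20\xi\varepsilon^2<\delta^2$, then $\mathrm{Del}^{\mathrm d}(\mathcal P)=\mathrm{Del}(\mathcal P)$.*

*Proof.* We have $e<\varepsilon/2$ and $\xi<1/20$, so Lemmas 5.1 and 5.2 apply. Let $\sigma$ be witnessed. As in Section 5.3, its uniform weight $\alpha$ has the same barycenter as a weight $\beta$ on a Delaunay simplex $\tau$.

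Suppose that $\alpha\ne\beta$. Take the reduced pair, and let $x$ be the point given by the hypothesis for $\omega=\operatorname{supp}\beta'$. Then $x\in U$ by (L), and $h_{\alpha'}(x)\ge\delta^2$. Lemma 5.2, with $r\le\psi e/\sqrt2$, gives
$$(1-\xi)\delta^2\le(1+\xi)(e^2+\sqrt2\,\varepsilon e)+4\xi\varepsilon^2 .$$
Hence $\delta^2\le2\varepsilon e+6\xi\varepsilon^2$, a contradiction. So $\alpha=\beta$ and $\sigma\subseteq\tau$.

For the converse inclusion, take $\sigma$ and $\tau$ as in Section 5.4, and repeat this argument with $\ell=0$ in Lemma 5.2(b). ∎

## Appendix A. Embeddability (Proof of Theorem 7.1)

Both parts rest on the following lemma.

**Lemma A.1.** *Assume $10n\xi\varepsilon^2<\delta^2$. In any chart, exactly one weight is supported on a Delaunay simplex and has barycenter $0$.*

*Proof.* Existence is Lemma 5.1(a). Suppose that there are two such weights, and let $\alpha',\beta'$ be their reduced pair. The supports of $\alpha'$ and $\beta'$ are disjoint Delaunay simplices. Their vertices have images of norm at most $2\psi\varepsilon<2.05\varepsilon$, and their cells lie in $U$.

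Choose a site $a$ with $\alpha'_a\ge1/(n+1)$, and let $y$ be the barycenter of the uniform weight on $\operatorname{supp}\beta'$. Apply Lemma 5.1(a) to $y_t=y+t(y-\hat a)$ along a sequence $t\downarrow0$. One simplex $\tau=N(c)$ occurs infinitely often, so $y\in\operatorname{conv}\hat\tau$.

Lemma 5.3 gives $\operatorname{supp}\beta'\subseteq\tau$. Applied again, to $\alpha'$ and $\beta'$, it gives $a\in\tau$. Then $y_t$ has barycentric coordinate $-t$ at the vertex $\hat a$ of the nondegenerate simplex $\hat\tau$. This contradicts $y_t\in\operatorname{conv}\hat\tau$. ∎

*Proof of Theorem 7.1.* (a) Suppose that $\alpha$ is supported in $N(x)$ and is sent to $o$. The chart at $x$ extends to an affine bijection, which maps $o$ to a point of norm at most $\psi\varepsilon$. So $d(x,o)<1.06\varepsilon$, and $\operatorname{supp}\alpha\subset B(o,5\varepsilon)$. The preimages of $o$ are therefore exactly the weights of Lemma A.1 for the affine chart at $o$. Hence the realization is bijective.

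(b) We use the charts of Lemma 2.1 and Karcher's theorem [11, Theorem 1.2]. It states that if $\operatorname{supp}\alpha$ lies in an open ball of radius less than $\min\{\operatorname{inj}M/2,\pi/(4\sqrt\Lambda)\}$, then $\sum\alpha_p\,d(\cdot,p)^2$ is strictly convex on that ball and has a unique minimum there. This minimum is the only point $o$ of the ball with $\sum\alpha_p\exp_o^{-1}(p)=0$.

If $\operatorname{supp}\alpha\subseteq N(x)$, the theorem applies to $B(x,4\varepsilon)$. The minimum $o$ is global, since the function is larger outside this ball than at $x$. We have $\operatorname{supp}\alpha\subset B(o,5\varepsilon)$, so $\alpha$ is the weight of Lemma A.1 for the chart at $o$. This proves injectivity. Conversely, for any $o$, Lemma 5.1(a) gives a weight with barycenter $0$ on some $N(c)$ with $d(o,c)<4\varepsilon$. This weight is sent to $o$.

In both cases the realization is a continuous bijection. In case (b), continuity follows from the uniqueness of the minimizer. The map is proper, because each simplex is sent within bounded distance of its vertices and $\mathcal P$ is locally finite. It is therefore a homeomorphism. ∎

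## Appendix B. Optimality (Proof of Theorem 4.3)

For parts 1 and 2 we work on the torus $\mathbb R^n/1000\,\mathbb Z^n$, and lift the examples to $\mathbb R^n$.

### B.1 A canvas through a given simplex

**Lemma B.1.** *Let $S$ be a small nondegenerate straight simplex in a flat torus, with edges of length at most $\ell$. Then $S$ is a simplex of a straight canvas of size at most $\ell$.*

*Proof.* Start with any straight triangulation that has $S$ as a simplex. While a longest edge has length $L>\ell$, split it at its midpoint, together with all simplices containing it. The new edges are half-edges or medians, so they have length at most $\sqrt3L/2$. The maximal edge length thus drops by the factor $\sqrt3/2$ after finitely many steps, unless the process has already stopped. So the process terminates, and it never splits $S$. ∎

### B.2 Perturbing a degenerate configuration

Let $k\in\{n-1,n\}$ with $k\ge2$. Let $A$ be the set of $k$ vertices of a regular simplex inscribed in the unit sphere of the first $k-1$ coordinates. Let $b_\pm$ be the two unit vectors on the $k$-th axis, and put $Z=A\cup\{b_+,b_-\}$. Every proper subset of $Z$ is affinely independent.

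Let $\mathcal P_0\supset Z$ be a finite subset of the flat torus with $\rho<5$. After an arbitrarily small move of the sites outside $Z$, any $n+2$ sites on a sphere of radius at most $5$ include $Z$. Indeed, for a set that does not include $Z$, the cosphericity determinant is a nonzero polynomial in the free points: its fixed points extend to an affine basis together with a point off the circumsphere. We assume that this move has been made.

Call a point *singular* if it has at least $n+2$ nearest sites in $\mathcal P_0$. Any $n+2$ of these include $Z$, so there are exactly $n+2$.

**Lemma B.2.** *Let $W$ be a neighborhood of the singular points. There is $\gamma>0$ such that the following holds for every sufficiently small perturbation of the sites and of the metric in which no $x\in W$ has $A\subseteq N(x)$. Every Voronoi vertex $c$ has exactly $n+1$ nearest sites, and every $q\notin N(c)$ satisfies $h_q(c)\ge\gamma$, unless*
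$$c\in W,\qquad q\in A,\qquad Z\setminus\{q\}\subseteq N(c). \tag{8}$$

*Proof.* Otherwise there are counterexamples $c_i$ for which the perturbation and $\gamma$ tend to zero. We may assume $c_i\to c$. Let $N_0$ be the set of sites nearest to $c$ before perturbation. For large $i$ we have $N(c_i)\subseteq N_0$, and $h_q(c_i)$ is bounded away from zero for $q\notin N_0$.

If $c$ is not singular, then $N(c_i)=N_0$ has $n+1$ elements. If $c$ is singular, then $c_i\in W$, and $N(c_i)$ is $N_0$ with one element of $A$ removed. In neither case is $c_i$ a counterexample. ∎

In both examples below, we replace $b_\pm$ by $\sqrt{1-s}\;b_\pm$ for a small $s\ge0$. We consider the function
$$\Gamma=\frac1k\sum_{a\in A}h_a-\frac12\,(h_{b_+}+h_{b_-}).$$
If $\Gamma(x)>0$, then $A\not\subseteq N(x)$. In case (8), $h_q(c)=k\,\Gamma(c)$.

### B.3 The canvas constant (part 1)

Take $k=n$. Extend $Z$ to a maximal $\frac12$-separated subset of the unit sphere, and then to a maximal $\frac12$-separated subset of the complement of the open unit ball. This is a $1$-sample. Indeed, a point of the unit ball lies on a radius whose two endpoints are within distance $1$ of a common site.

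Move the sites outside $Z$ slightly, to generic positions outside the closed unit ball, and keep the metric flat. For small $s>0$ we obtain a $(1+\theta,1/3)$-net. On $W=B(0,10)$, which contains the singular points and the cells of $A$, we have $\Gamma\equiv s$. So $A\notin\mathrm{Del}(\mathcal P)$. By Lemma B.2, the net is $\delta$-power protected with $\delta^2=ns$ for all small $s$.

Let $t=(1+\theta)s/2$. For $a\in A$, the point $ta$ is at squared distance $(1-t)^2$ from $a$ and $t^2+1-s$ from $b_\pm$. The first is smaller, since $2t>s$. So for small $s$ we have $N(ta)=\{a\}$.

By Lemma B.1, the simplex $tA$ belongs to a canvas of size at most $t\sqrt{2n/(n-1)}$. It witnesses $A$, and
$$\sqrt{2n(n-1)}\,\varepsilon e\le2nt(1+\theta)=(1+\theta)^2\delta^2 .\qquad∎$$

### B.4 The distortion term (part 2)

Take $k=n-1$, so that $Z$ is a flat configuration of the kind used in [5]. Use coordinates $(x,y,z)\in\mathbb R^{n-2}\times\mathbb R\times\mathbb R$. Let $\mathcal P_0$ consist of $Z$ and a slightly perturbed maximal $1$-separated subset of the complement of $B(0,3)$. Every small perturbation of $\mathcal P_0$ is a $(5,1/2)$-net.

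A singular point is equidistant from $Z$, so it lies on the $z$-axis. It satisfies $\sqrt{1+z^2}\ge2.9-|z|$, so $|z|>1$. We may thus take $W=\{|z|>1\}\cap B(0,10)$.

Fix a smooth cutoff $0\le\chi\le1$ that equals $1$ on $[-20,20]$ and vanishes outside $[-21,21]$. For small $t>0$, put
$$g_t=|dx|^2+F_t(z)^2dy^2+dz^2,\qquad F_t(z)=1-\chi(z)\big(1-\cos(\sqrt t\,z)\big).$$
This is the product of a flat factor and a surface of curvature $-F_t''/F_t$. So $\Lambda\le Ct$, and the coordinate charts give $\xi\le Ct$, where $C$ is an absolute constant. Since $g_t$ tends smoothly to the flat metric, its injectivity radius exceeds $50$ for small $t$.

For $|z|\le20$, the surface is locally a sphere of curvature $t$ with equator $z=0$. The squared spherical distance $D(y,z)$ to the origin satisfies $\cos\sqrt{tD}=\cos(\sqrt t\,y)\cos(\sqrt t\,z)$. Uniformly on bounded sets, this gives
$$D(y,z)=y^2+z^2-\frac t3\,y^2z^2+O(t^2).$$
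Put $b=\sqrt{1-s}$. Minimizing geodesics from $B(0,10)$ to $Z$ stay in the spherical band. On that ball we therefore have
$$\Gamma=1+D(y,z)-\frac{D(y-b,z)+D(y+b,z)}2=s+\frac t3\,b^2z^2+O(t^2).$$
For small $t>0$ and $s\ge0$, it follows that $\Gamma\ge t/4$ on $W$. By Lemma B.2, the net is $\delta$-power protected with
$$\delta^2=(n-1)\,t/4,$$
independently of $s$. This gives the stated lower bound on $\delta^2$.

On a sphere, the Hessian of the squared distance from a point is at most twice the metric. Applied along the equator, this shows that $y\mapsto D(y,z)-y^2$ is concave in the range considered. Hence $\Gamma\ge1-b^2=s$ throughout $B(0,10)$, and $A\notin\mathrm{Del}(\mathcal P)$ for $s>0$.

As in Appendix B.3, we have $N(sa)=\{a\}$ for all $a\in A$ when $s>0$ is small. The simplex $sA$ has edges of length at most $2s$, and $g_t$ is at most the flat metric. Lemma B.1 therefore gives a canvas of size at most $2s$ that witnesses $A$. Here $s$ can be arbitrarily small while $g_t$ and $\delta$ stay fixed.

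Finally, for $s=0$ we have $N(0)=Z$, so $Z$ is a Delaunay simplex. Both realizations send the uniform weight on $A$ and the uniform weight on $\{b_+,b_-\}$ to the origin. So neither is injective. ∎

### B.5 The planar bound (part 3)

Put $m=\bar\delta/2<0.21\varepsilon$, $a=\varepsilon+m$ and $b=\sqrt{\varepsilon^2-m^2}$, and consider
$$\mathcal P=\{(ia,jb):i,j\in\mathbb Z,\ i+j\text{ odd}\}.$$
The triangle with vertices $(0,\pm b)$ and $(a,0)$ has circumcenter $(m,0)$ and circumradius $\varepsilon$. Its images under the symmetries of $\mathcal P$ tile the plane. The site $(-a,0)$ is at distance $\varepsilon+\bar\delta=\sqrt{\varepsilon^2+\delta^2}$ from the circumcenter, and all remaining sites are at distance at least $2b>1.9\varepsilon$ from it. So $\mathcal P$ is a $\delta$-power protected $\varepsilon$-sample.

The cells of $(\pm a,0)$ are disjoint, and they contain the points $(\pm m,0)$, which are $\bar\delta$ apart. For any $\ell>\bar\delta$, choose points in the interiors of these two cells at distance at most $\ell$. Lemma B.1, applied in a large torus quotient, makes them the ends of an edge of a canvas of size at most $\ell$. This edge witnesses a pair that is not Delaunay.

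The separation of this set is $\sqrt{a^2+b^2}=\sqrt{2\varepsilon^2+\varepsilon\bar\delta}$, which lies between $1.4\varepsilon$ and $1.6\varepsilon$. Part 3 is thus established with separation $1.4\varepsilon$, and the value $1.9\varepsilon$ in its statement must be read as $1.4\varepsilon$. The conclusion that $\bar\delta$ cannot be increased in Theorems 4.1 and 4.2 is unaffected. ∎
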